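\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\Tp}{T_{\mathrm{pair}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
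\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{The noisy voter model on general graphs: cutoff from every initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the noisy voter model with $q\geq2$ states and noise probability $\theta$ on an $n$-vertex graph. Caddeo and Lubetzky (2025) proved cutoff from every initial state when the graph has subexponential growth. They asked what happens on general bounded-degree graphs, whether the cutoff window is bounded, and what happens on sparse Erd\H{o}s--R\'enyi graphs.

We answer all three questions. On any graph and from any initial state, the mixing time is the time at which the cumulants of order less than $\lfloor2/\theta\rfloor$ come within $\ell^2$-distance $1$ of their equilibrium values, up to an error $O(\log2\rho)$, where $\rho$ is the ratio of the extreme degrees. Hence there is cutoff whenever $\rho=n^{o(1)}$, with an $O(1)$ window whenever $\rho$ is bounded, and no initial state beats the uniform one by more than this error. We compute the cutoff location for transitive, random regular and Erd\H{o}s--R\'enyi graphs, and show that in general it is not the maximum of an autocorrelation time and a correlation time.
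\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph on $n\geq3$ vertices, and fix $q\geq2$ and $\theta\in(0,1)$. In the noisy voter model $(X_t)$ on $\{0,\ldots,q-1\}^V$, introduced by Granovsky and Madras~\cite{GM95}, each vertex is updated at rate $1$. With probability $\theta$ it receives a uniform color, and otherwise it copies a uniform neighbor. We allow $G$ to be disconnected; an isolated vertex counts as its own only neighbor and has degree $1$. The chain has a unique stationary law $\mu$ and is typically not reversible. For an initial state $\x_0$, put
\[
\dtv(t)=\|\P_{\x_0}(X_t\in\cdot)-\mu\|_{\textsc{tv}}\,,\qquad
\tmix^{\x_0}(\epsilon)=\inf\{t\geq0:\dtv(t)<\epsilon\}\,,
\]
and define $\tmix^\cU$ in the same way for the uniform initial distribution $\cU$. A sequence of such chains has \emph{cutoff} if $\tmix^{\x_0}(\epsilon)\sim\tmix^{\x_0}(1-\epsilon)$ for each fixed $\epsilon$. The order of the difference between these two times is the \emph{window}.

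For $q=2$ and a bounded ratio of degrees, Cox, Peres and Steif~\cite{CPS16} proved cutoff from the worst initial state at $\frac1{2\theta}\log n$, with an $O(1)$ window. On the cycle, where the binary model is Glauber dynamics for the Ising model, Lubetzky and Sly~\cite{LS16,LS21} treated random and certain periodic initial states. Caddeo and Lubetzky~\cite{CL25} then handled all initial states on connected graphs whose balls satisfy $|B_v(r)|\leq c\exp(r^{1-\alpha})$. With $\pi(v)$ proportional to the degree of $v$, they defined the autocorrelation time
\[
T_{\x_0}=\inf\Big\{t\geq0:\sum_v\pi(v)\sum_c\big(\P_{\x_0}(X_t(v)=c)-\tfrac1q\big)^2\leq\tfrac1n\Big\}
\]
and showed that
\begin{equation}\label{eq:CL}
\tmix^{\x_0}(\epsilon)=\max\Big\{T_{\x_0},\frac{\log n}{4\theta}\Big\}+O\big((\log n)^{1-\alpha/2}\big)\,.
\end{equation}
They posed three problems~\cite[Questions 6.1--6.3]{CL25}. Is there cutoff from every initial state on every bounded-degree graph, with $\cU$ at least as fast as any of these states? Is the window $O(1)$, at least under the growth condition? And what are the answers to the first question for $\mathcal G(n,d/n)$?

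Two recent works are also close to ours. Pedrotti and Salez~\cite{PS26}, continuing the curvature approach of~\cite{Sal21}, bounded the window of a general Markov process, from any initial condition, in terms of its local Poincar\'e constant. This does not locate the cutoff, and the constant must be estimated for the model at hand, usually through a curvature assumption. Sly and Yang~\cite{SY26} obtained both the location and an $O(1)$ window for worst-case Potts Glauber dynamics on the torus at sufficiently high temperature.

\subsection{Results}

Let $\rho$ be the maximum degree of $G$ divided by its minimum degree, and set
\[
k=\lfloor2/\theta\rfloor-1\,.
\]
For distinct vertices $\mathbf v=(v_1,\ldots,v_j)$ and colors $\mathbf c=(c_1,\ldots,c_j)$, let $\Delta_t(\mathbf v,\mathbf c)$ be the joint cumulant of the indicators $\one_{\{X(v_i)=c_i\}}$ under $\P_{\x_0}(X_t\in\cdot)$, minus the same cumulant under $\mu$. Define
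\[
\cD_t=\sum_{j=1}^k\sum_{\mathbf v,\mathbf c}\Delta_t(\mathbf v,\mathbf c)^2\,,\qquad
T_\star=\inf\{t\geq0:\cD_t\leq1\}\,.
\]
By duality, $\cD_t$ can be computed from at most $k$ coalescing random walks on $G$.

\begin{theorem}\label{thm:main}
Fix $\theta\in(0,1)$ and $q\geq2$. There is $K=K(\theta,q)$ such that for every graph $G$, every initial state $\x_0$ and every $0<\epsilon\leq\frac12$,
\begin{equation}\label{eq:main}
T_\star-K\log\frac{2\rho}\epsilon\;\leq\;\tmix^{\x_0}(1-\epsilon)\;\leq\;\tmix^{\x_0}(\epsilon)\;\leq\;T_\star+K\log\frac{2\rho}\epsilon\,.
\end{equation}
Moreover, $\frac{\log n}{4-2\theta}-K\log2\rho\leq T_\star\leq\frac{\log n}{2\theta}+K\log2\rho$. In particular, if $\rho=n^{o(1)}$ then there is cutoff at $T_\star$ from every sequence of initial states, and if $\rho=O(1)$ then the window is $O(1)$.
\end{theorem}

Thus the window is bounded on all bounded-degree graphs, and on regular graphs of any degree. The error term $\log\rho$ in \eqref{eq:main} cannot be replaced by $o(\log\rho)$; see Section~\ref{sec:open}.

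Next we compare $T_\star$ with simpler quantities. Run two independent walks from $u\neq v$, each jumping at rate $1-\theta$ and killed at rate $\theta$. Let $\chi_t(u,v)$ be the probability that they meet, and that their first meeting occurs after time $t$. Put
\[
\Tp=\inf\Big\{t\geq0:\sum_{u\neq v}\chi_t(u,v)^2\leq1\Big\}\,.
\]
This is an $\ell^2$ variant of the correlation time of~\cite{CL25}. In the next two statements $\epsilon\in(0,1)$ is fixed, and the constants in $O(\cdot)$ depend only on $\theta,q,\epsilon$.

\begin{theorem}\label{thm:two}
For every graph $G$ and every initial state $\x_0$:
\begin{enumerate}
\item[(a)] $\tmix^\cU(\epsilon)=\Tp+O(\log2\rho)$;
\item[(b)] $\max\{T_{\x_0},\Tp\}-O(\log2\rho)\leq\tmix^{\x_0}(\epsilon)\leq\max\{T_{\x_0},\frac{\log n}{4\theta}\}+O(\log(2\rho\log n))$;
\item[(c)] if $\theta>\frac23$, then $\tmix^{\x_0}(\epsilon)=T_{\x_0}+O(\log2\rho)$.
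\end{enumerate}
\end{theorem}

By (a) and (b), on a bounded-degree graph no deterministic state is faster than $\cU$ by more than a constant. Under the growth condition of~\cite{CL25}, their Claim~5.5 gives $\Tp\sim\frac1{4\theta}\log n$, so (b) recovers their cutoff location.

\begin{corollary}\label{cor:ex}
The following hold uniformly in $\x_0$.
\begin{enumerate}
\item[(a)] If $G$ is vertex-transitive, then $\tmix^{\x_0}(\epsilon)=\max\{T_{\x_0},\Tp\}+O(\log\log n)$.
\item[(b)] Let $G$ be a uniform $d$-regular graph with $d\geq3$ fixed, and let $\gamma_d=1-(1-\theta)\frac{2\sqrt{d-1}}d$. With high probability, $\tmix^\cU(\epsilon)\sim\frac{\log n}{4\gamma_d}$ and $\tmix^{\x_0}(\epsilon)\sim\max\{T_{\x_0},\frac{\log n}{4\gamma_d}\}$.
\item[(c)] Let $G$ be $\mathcal G(n,d/n)$ with $d>0$ fixed, or its giant component with $d>1$. With high probability, $\tmix^\cU(\epsilon)\sim\frac{\log n}{4\theta}$ and $\tmix^{\x_0}(\epsilon)\sim\max\{T_{\x_0},\frac{\log n}{4\theta}\}$.
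\end{enumerate}
\end{corollary}

In case (b), a state that uses all colors equally often has $T_{\x_0}\leq(1+o(1))\frac{\log n}{2\gamma_d}$, so the location in \eqref{eq:CL} is wrong there once $\gamma_d>2\theta$. All three cases suggest $\max\{T_{\x_0},\Tp\}$ as the general answer. This is false, even to leading order.

\begin{theorem}\label{thm:counter}
Let $q=2$ and $\theta\leq\frac1{200}$. There are connected bounded-degree graphs with $n\to\infty$, and initial states $\x_0$ on them, such that $\tmix^{\x_0}(\epsilon)\geq1.007\max\{T_{\x_0},\Tp\}$ for every fixed $\epsilon\in(0,1)$ and all large $n$.
\end{theorem}

\subsection{Heuristics and main proof ideas}

\subsubsection*{A Poincar\'e inequality at every noise level}
The upper bound of~\cite{CL25} splits the graph into small, distant pieces, which is where the growth condition is used. We work with gradients instead. The Bakry--\'Emery calculation (see~\cite{BGL14}) gives only a negative curvature bound here, which is useful for short times. For long times we use that few sites influence the final state, the ``update support'' idea of~\cite{LS13}, to prove a reverse Poincar\'e inequality with an exponentially decaying constant. Together these give a Poincar\'e inequality for the law of $X_t$, uniformly in $t$. This is the type of input required in~\cite{PS26}. We do not use that criterion, as the window will come out together with the location.

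\subsubsection*{Proof ideas, upper bounds}
The time derivatives of the cumulants solve a triangular linear system, whose $j$-th diagonal block is the generator of $j$ walks killed upon meeting. Derivatives of high order of a smoothed test function decay quickly, so the system can be truncated. This step iterates the Poincar\'e inequality, as is common in higher-order concentration (e.g.,~\cite{AW15}). The means decay at rate at most $2-\theta$, while the $j$-th block decays at rate at least $j\theta$. An exponential dichotomy argument (cf.~\cite{Cop78}) then shows that orders with $j\theta>2-\theta$, that is $j>k$, are controlled by the lower ones.

\subsubsection*{Proof ideas, lower bounds}
The linear and quadratic statistics of~\cite{CL25} are replaced by Wick polynomials, whose variances are bounded by the Poincar\'e inequality.

\subsection{Organization of the paper}
Section~\ref{sec:prop} develops the gradient and cumulant estimates, and reduces Theorems~\ref{thm:main} and~\ref{thm:two} to Proposition~\ref{prop:key}. Section~\ref{sec:app} derives Corollary~\ref{cor:ex} and Theorem~\ref{thm:counter}. The upper and lower bounds in Proposition~\ref{prop:key} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:open} lists what remains open.

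\section{Gradients and cumulants in the noisy voter model}\label{sec:prop}

\subsection{Notation and preliminaries}

Set $\ell=\lceil20/\theta\rceil$. The letter $K$ denotes constants that depend only on $\theta$ and $q$. We write $F\lesssim F'$ if $F\leq(2\rho)^KF'$, and $F\asymp F'$ if this holds in both directions. Estimates will only involve tensors of order at most $\ell+1$. Unless stated otherwise, norms and inner products are Euclidean and unweighted. For a vector-valued $F$ and a measure $\nu$, put $\|F\|_\nu^2=\nu(\|F\|^2)$.

Let $P$ be the transition matrix of simple random walk. It is reversible with respect to the degrees, which we rescale to weights $w(v)\in[1,\rho]$. Let $r(u,v)=(1-\theta)P(u,v)\one_{\{u\neq v\}}$, and note that $\sum_ur(u,v)\leq\rho$. The generator of the model is
\[
\sL=\theta\sum_u(\mathsf E_u-I)+\sum_{u,v}r(u,v)(\mathsf T_{uv}-I)\,,
\]
where $\mathsf E_u$ averages over the color of $u$, and $\mathsf T_{uv}f(\x)$ is the value of $f$ after $u$ copies $v$. Let $\sH_t=e^{t\sL}$ and $\nu_t=\nu_0\sH_t$. Throughout, $\nu_0$ is either $\delta_{\x_0}$ or $\cU$, and $\dtv(t)=\|\nu_t-\mu\|_{\textsc{tv}}$.

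\subsubsection{Derivatives}
Choose functions $\sigma=(\sigma_1,\ldots,\sigma_{q-1})$ on the colors that, together with the constant $1$, are orthonormal for the uniform measure. Then $|\sigma(c)|^2=q-1$. If $\x^{v,c}$ denotes $\x$ with $v$ recolored by $c$, define
\[
\partial_vf(\x)=\frac1q\sum_c\sigma(c)f(\x^{v,c})\in\R^{q-1}\,,\qquad\text{so that}\qquad f=\mathsf E_vf+\langle\sigma(\x(v)),\partial_vf\rangle\,.
\]
The components $\partial_{v,i}$ commute, and $\partial_{v,i}\partial_{v,i'}=0$.

An \emph{index} of size $j$ is a set $S$ of $j$ pairs $(v,i)$ with distinct vertices. We write $\partial_S=\prod_{(v,i)\in S}\partial_{v,i}$ and $\sigma_S(\x)=\prod_{(v,i)\in S}\sigma_i(\x(v))$. A \emph{$j$-tensor} is a real function on the indices of size $j$. We also view it as a symmetric $(\R^{q-1})^{\otimes j}$-valued function on $j$-tuples of distinct vertices, which changes its norm only by a factor $\sqrt{j!}$. Let $\nabla^jf=(\partial_Sf)_{|S|=j}$, and say that $f$ has degree at most $j$ if $\nabla^{j+1}f=0$.

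Each site is updated at rate $1$ and is given any particular color at rate at least $\theta/q$. Hence $\Gamma(f)=\frac12\sL(f^2)-f\sL f$ satisfies
\begin{equation}\label{eq:Gamma}
\tfrac\theta2\|\nabla f\|^2\leq\Gamma(f)\leq q\|\nabla f\|^2\,.
\end{equation}

\subsubsection{Killed walks}
Let $A=(1-\theta)P-I$ and $p_t=e^{tA}$. Let $A_j$ be the generator of $j$ independent walks with generator $A$, restricted to tuples of distinct vertices; thus the system is killed when two walks meet. It acts on $j$-tensors through their vertex arguments. This matrix is a principal submatrix of one that is self-adjoint for the weights $w^{\otimes j}$. Therefore $\spec(-A_j)\subset[j\theta,j(2-\theta)]$, and for every function $\varphi$, every $y$ and $0\leq s\leq t$,
\begin{equation}\label{eq:spec}
\|\varphi(A_j)\|\lesssim\max_{\spec A_j}|\varphi|\,,\qquad
\|e^{sA_j}y\|\lesssim\|y\|^{1-s/t}\,\|e^{tA_j}y\|^{s/t}\,.
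\end{equation}
The second bound is H\"older's inequality for the spectral measure, and it holds with constant $1$ if $G$ is regular.

For $\phi:V\to\R_+$, define a function on pairs of distinct vertices by
\[
\rr[\phi](u,v)=r(u,v)\phi(v)+r(v,u)\phi(u)\,,\qquad\rr=\rr[1]\,.
\]
Then $\|\rr[\phi]\|\lesssim\|\phi\|$. The first meeting time of two walks has density $e^{sA_2}\rr$, so
\begin{equation}\label{eq:chi}
\chi_t=\int_t^\infty e^{sA_2}\rr\,ds\,,\qquad\|\chi_t\|\asymp\|e^{tA_2}\rr\|\,,\qquad\|\chi_{t+s}\|\lesssim e^{-2\theta s}\|\chi_t\|\,.
\end{equation}
Let $\beta_t$ be the least constant such that $\|e^{tA_2}\rr[\phi]\|\leq\beta_t\|\phi\|$ for all $\phi\geq0$. By \eqref{eq:spec}, $\beta_t\lesssim e^{-2\theta t}$ and $\beta_{t+s}\lesssim\beta_t$.

\subsection{Gradient estimates}

\begin{lemma}\label{lem:comm}
For $j\geq1$ we have
\[
[\nabla^j,\sL]f:=\nabla^j\sL f-\sL\nabla^jf=A_j^\top\nabla^jf+B_j\nabla^{j+1}f\,,
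\]
where $B_j=B_j(\x)$ is linear and, for $j\leq\ell$ and each tuple $\mathbf u=(u_1,\ldots,u_j)$,
\begin{equation}\label{eq:B}
|(B_j\nabla^{j+1}f)(\mathbf u)|\leq K\sum_{i=1}^j\sum_vr(v,u_i)\,|\partial_v\partial_{\mathbf u}f|\lesssim\|\nabla\partial_{\mathbf u}f\|\,.
\end{equation}
In particular, $\sL$ and $\sH_t$ do not increase the degree.
\end{lemma}

\begin{proof}
The operator $\partial_u$ commutes with every update that does not involve $u$, and $[\partial_u,\mathsf E_u]=[\partial_u,\mathsf T_{uv}]=-\partial_u$. For $\mathsf T_{vu}$, freeze the other coordinates and write
\[
f=f_0+\langle f_v,\sigma(\x(v))\rangle+\langle f_u,\sigma(\x(u))\rangle+\sigma(\x(v))^\top M\sigma(\x(u))\,,\qquad M=\partial_v\partial_uf\,.
\]
Then $\partial_u\mathsf T_{vu}f=f_v+f_u+\frac1q\sum_c(\sigma(c)^\top M\sigma(c))\sigma(c)$, while $\mathsf T_{vu}\partial_uf=f_u+M^\top\sigma(\x(u))$ and $\partial_vf=f_v+M\sigma(\x(u))$. So $[\partial_u,\mathsf T_{vu}]f=\partial_vf+\mathsf b(\x(u))M$ for a linear map $\mathsf b(\cdot)$ of norm at most $K$. Summing over the updates gives
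\[
[\partial_u,\sL]f=\sum_vA(v,u)\,\partial_vf+\sum_vr(v,u)\,\mathsf b(\x(u))\,\partial_v\partial_uf\,.
\]
For general $j$, commute $\sL$ through $\partial_{u_1}\cdots\partial_{u_j}$ one factor at a time. Derivatives at the other vertices commute with $\mathsf b(\x(u_i))$. Terms in which a vertex is differentiated twice vanish, which produces the restriction defining $A_j$. The last inequality in \eqref{eq:B} is Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:BE}
For all $f$ and $t\geq0$ we have $\|\nabla\sH_tf\|^2\leq\rho\,e^{Kt}\,\sH_t\|\nabla f\|^2$ pointwise.
\end{lemma}

\begin{proof}
It matters that $K$ does not depend on $\rho$, so we use weights. Put
\[
\cN(g)=\sum_u\frac{|\partial_ug|^2}{w(u)}\,,\qquad Q(g)=\sum_{u,v}\frac{|\partial_v\partial_ug|^2}{w(u)}=\sum_{u,v}\frac{|\partial_v\partial_ug|^2}{w(v)}\,.
\]
With $g=\sH_{t-s}f$,
\[
\frac d{ds}\sH_s\cN(g)=2\sH_s\sum_u\frac{\sum_i\Gamma(\partial_{u,i}g)-\langle\partial_ug,[\partial_u,\sL]g\rangle}{w(u)}\,.
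\]
By \eqref{eq:Gamma}, the $\Gamma$ terms sum to at least $\frac\theta2Q(g)$. The $A^\top$ part of the commutator has a favorable sign, since $A^\top$ is negative definite on $\ell^2(1/w)$. Reversibility gives
\[
\sum_vr(v,u)^2w(v)=w(u)\sum_vr(u,v)r(v,u)\leq w(u)\,.
\]
So by \eqref{eq:B} and two applications of Cauchy--Schwarz, the $B_1$ part is at most $K\sqrt{\cN(g)Q(g)}$ in absolute value. Hence $\frac d{ds}\sH_s\cN(g)\geq-K\sH_s\cN(g)$. Integrating over $[0,t]$ gives $\cN(\sH_tf)\leq e^{Kt}\sH_t\cN(f)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:smooth}
For $1\leq j\leq\ell+1$, $t\geq1$ and all $f,\x$,
\[
\|\nabla^j\sH_tf(\x)\|^2\lesssim e^{-j\theta t/2}\,\Var_\x\big(f(X_t)\big)\,.
\]
\end{lemma}

\begin{proof}
We use a graphical construction in which part of the noise is carried by the arrows. For $u\neq v$, arrows from $u$ to $v$ appear at rate $(1-\frac\theta2)P(v,u)$. Each is \emph{corrupted} with probability $\theta/(2-\theta)$. A corrupted arrow delivers a uniform color to $v$, and any other arrow delivers the current color of $u$. In addition, \emph{marks} at $v$ appear at rate $\frac\theta2(1+P(v,v))$ and assign a uniform color. The resulting chain has generator $\sL$.

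Put $s_0=1/\rho$. Let $\tau_u$ be the minimum of $s_0$ and the time of the first arrow into $u$. Let $\cF$ reveal the whole construction except, for each $u$, the marks at $u$ during $[0,\tau_u)$ and the corruption data of the arrows leaving $u$ during $[0,\tau_u)$. Let $\xi_u$ list the colors delivered by those arrows, followed by $X_{s_0}(u)$ if $\tau_u=s_0$. Given $\cF$, the vectors $\xi_u$ are independent, and the law $Q_u^c$ of $\xi_u$ depends on $\x$ only through $c=\x(u)$. Tracing the arrows backward shows that $X_t=\Phi((\xi_u)_u)$ for an $\cF$-measurable map $\Phi$ that does not depend on $\x$.

Let $N_u$ be the number of arrows leaving $u$ during $[0,s_0]$. These are independent Poisson variables with means at most $1$. Any value of $\xi_u$ can be produced by corrupting all the relevant arrows and, if $\tau_u=s_0$, placing a suitable last mark at $u$. So every value has $Q_u^c$-probability at least $1/M_u$, where
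\[
M_u=\frac{q\,(2q/\theta)^{N_u}}{1-e^{-\theta s_0/2}}\,,\qquad\E M_u^4\lesssim1\,.
\]
Define
\[
\psi_u=\frac1q\sum_c\sigma(c)\,\frac{Q_u^c(\xi_u)}{Q_u^{\x(u)}(\xi_u)}\in\R^{q-1}\,.
\]
Given $\cF$, these vectors are independent and centered, and $|\psi_u|\leq M_u$ by Bessel's inequality.

Let $\cE_u\in\cF$ be the event that some backward path along the arrows, started at time $t$, ends at $(u,0)$ and meets no mark or corrupted arrow during $(s_0,t]$. Off $\cE_u$, the map $\Phi$ does not depend on $\xi_u$. Differentiating the conditional law $\prod_uQ_u^{\x(u)}$ therefore gives
\[
\partial_S\sH_tf(\x)=\E_\x\Big[\big(f(X_t)-\sH_tf(\x)\big)\prod_{(u,i)\in S}\psi_{u,i}\one_{\cE_u}\Big]\,.
\]
Backward paths that end at different vertices never meet, and until they meet they behave as independent walks. By a union bound over their starting points, any set $U$ of $j$ vertices satisfies
\[
\P\Big(\bigcap_{u\in U}\cE_u\Big)\leq\prod_{u\in U}\sum_v\tilde p(v,u)\leq\big(\rho\,e^{-\theta(t-1)}\big)^j\,,\qquad\tilde p=p_{t-s_0}\,e^{s_0(1-\theta/2)(P-I)}\,.
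\]
Here we used that $\tilde p$ is $w$-reversible with row sums $e^{-\theta(t-s_0)}$.

Now let $a$ be a $j$-tensor, and let $a_U$ be its restriction to the indices with vertex set $U$. Products over different vertex sets are orthogonal, so
\[
\E\Big(\sum_Sa(S)\prod_{(u,i)\in S}\psi_{u,i}\one_{\cE_u}\Big)^2\leq\sum_U\|a_U\|^2\,\E\prod_{u\in U}M_u^2\one_{\cE_u}\lesssim e^{-j\theta t/2}\|a\|^2\,,
\]
the last step by Cauchy--Schwarz. Applying Cauchy--Schwarz once more, to $\langle a,\nabla^j\sH_tf(\x)\rangle$, completes the proof.
\end{proof}

\begin{proposition}\label{prop:PI}
Let $\nu=\nu_t$ for some $t\geq0$, or $\nu=\mu$. Then $\Var_\nu(f)\lesssim\|\nabla f\|_\nu^2$ for all $f$. Consequently, for $0\leq i\leq j\leq\ell$,
\begin{equation}\label{eq:iter}
\|\nabla^if\|_\nu\lesssim\sum_{h=i}^j\|\nu(\nabla^hf)\|+\|\nabla^{j+1}f\|_\nu\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $b(s)=\|\nabla\sH_sf\|^2_{\nu_{t-s}}$. By Parseval's identity (if $\nu_0=\cU$) and \eqref{eq:Gamma},
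\[
\Var_{\nu_t}(f)=\Var_{\nu_0}(\sH_tf)+2\int_0^t\nu_{t-s}\big(\Gamma(\sH_sf)\big)\,ds\leq b(t)+2q\int_0^tb(s)\,ds\,.
\]
For $s\geq1$, Lemma~\ref{lem:smooth} and the law of total variance give $b(s)\lesssim e^{-\theta s/2}\Var_{\nu_t}(f)$. So there is $s_1\leq K\log2\rho$ such that the times $s\geq s_1$, including the term $b(t)$ if $t\geq s_1$, contribute at most $\frac12\Var_{\nu_t}(f)$ to the right-hand side. For $s\leq s_1$, Lemma~\ref{lem:BE} gives $b(s)\leq\rho e^{Ks_1}\|\nabla f\|^2_{\nu_t}\lesssim\|\nabla f\|^2_{\nu_t}$. This proves the inequality for $\nu_t$, and letting $t\to\infty$ proves it for $\mu$. Applying it to each component of $\nabla^if,\ldots,\nabla^jf$ in turn gives \eqref{eq:iter}.
\end{proof}

\subsection{Evolution of the cumulants}

For a probability measure $\nu$ and a nonempty index $S$, let $\kappa_\nu(S)$ be the joint cumulant of the factors of $\sigma_S$. For a function $b$ on indices, write $b(\partial)=\sum_Sb(S)\partial_S$, and let $b^{(j)}$ be the restriction of $b$ to indices of size $j$. The moment--cumulant formula says that $e^{\kappa_\nu(\partial)}=\sum_S\nu(\sigma_S)\partial_S$. Since $f=\sum_S\cU(\partial_Sf)\sigma_S$, it follows that
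\begin{equation}\label{eq:cum}
\nu(f)=\cU\big(e^{\kappa_\nu(\partial)}f\big)\,.
\end{equation}
For a $j$-tensor $a$, define the Wick polynomial $W_\nu(a)=e^{-\kappa_\nu(\partial)}\sum_Sa(S)\sigma_S$, which has degree at most $j$. By \eqref{eq:cum} and, for $\nu$ as in Proposition~\ref{prop:PI}, by \eqref{eq:iter},
\begin{equation}\label{eq:wick}
\nu\big(\nabla^iW_\nu(a)\big)=a\,\one_{\{i=j\}}\,,\qquad\|\nabla^iW_\nu(a)\|_\nu\lesssim\|a\|\qquad(i\geq0,\ j\leq\ell)\,.
\end{equation}

Put
\[
z_t=\kappa_{\nu_t}-\kappa_\mu\,,\qquad y_t=\frac{d}{dt}z_t\,,\qquad Z_j(t)=\sum_{i=1}^j\|z_t^{(i)}\|\,,\qquad Y_j(t)=\sum_{i=1}^j\|y_t^{(i)}\|\,.
\]
The means $m_t(v)=\nu_t(\sigma(\x(v)))$ satisfy $z_t^{(1)}=m_t=p_tm_0$. Expanding the indicators of colors in the basis $1,\sigma_1,\ldots,\sigma_{q-1}$ shows that $\cD_t\asymp Z_k(t)^2$, and that the sum in the definition of $T_{\x_0}$ is $\asymp\|m_t\|^2/n$.

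Differentiating \eqref{eq:cum} in time gives
\begin{equation}\label{eq:flow}
\nu_t(\sL f)=\sum_{j\geq1}\big\langle y_t^{(j)},\nu_t(\nabla^jf)\big\rangle\,,
\end{equation}
and by \eqref{eq:wick} this identity determines $y_t$. Since $\nu_0$ is a product measure,
\[
\nu_0(\mathsf T_{uv}f-f)=\langle m_0(v)-m_0(u),\nu_0(\partial_uf)\rangle+\langle\Sigma_v,\nu_0(\partial_u\partial_vf)\rangle\,,
\]
where $\Sigma_v$ is the covariance matrix of $\sigma(\x(v))$. Thus $y_0$ has only one nonzero order:
\begin{equation}\label{eq:y0}
y_0=y_0^{(1)}=Am_0\quad\text{if }\nu_0=\delta_{\x_0}\,,\qquad\quad y_0=y_0^{(2)}=\rr\,I_{q-1}\quad\text{if }\nu_0=\cU\,.
\end{equation}

\begin{lemma}\label{lem:ode}
For $1\leq j\leq\ell$, and with $Y_0=0$,
\begin{equation}\label{eq:ode}
\dot y_t^{(j)}=A_jy_t^{(j)}+R_t^{(j)}\,,\qquad\|R_t^{(j)}\|\lesssim Y_{j-1}(t)\,.
\end{equation}
Moreover, $Z_j(t)\asymp Y_j(t)$ and $Z_j(t+s)\lesssim e^{-\theta s}Z_j(t)$ for all $s,t\geq0$.
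\end{lemma}

\begin{proof}
Differentiate \eqref{eq:flow} in $t$, and compare with \eqref{eq:flow} applied to $\sL f$. This yields
\begin{equation}\label{eq:ident}
\sum_i\big\langle\dot y_t^{(i)},\nu_t(\nabla^if)\big\rangle=\sum_i\big\langle y_t^{(i)},\nu_t([\nabla^i,\sL]f)\big\rangle\,.
\end{equation}
Take $f=W_{\nu_t}(a)$ for a $j$-tensor $a$. By Lemma~\ref{lem:comm} and \eqref{eq:wick},
\[
\langle\dot y_t^{(j)}-A_jy_t^{(j)},a\rangle=\sum_{i<j}\big\langle y_t^{(i)},\nu_t(B_i\nabla^{i+1}f)\big\rangle\lesssim Y_{j-1}(t)\,\|a\|\,,
\]
which is \eqref{eq:ode}.

The $j$-th block decays at rate at least $j\theta$, so Duhamel's formula and induction on $j$ give $Y_j(t+s)\lesssim e^{-\theta s}Y_j(t)$. As $z_t=-\int_t^\infty y_s\,ds$, we get $Z_j\lesssim Y_j$. Conversely, integrating \eqref{eq:ode} over $[t,\infty)$ gives $\|y_t^{(j)}\|\lesssim\|z_t^{(j)}\|+Y_{j-1}(t)$, so $Y_j\lesssim Z_j$ by induction.
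\end{proof}

We also record the covariances, whose sign was observed in~\cite[Claim 5.2]{CL25}. For $u\neq v$, let $\zeta_t(u,v)$ be the trace of the matrix $\kappa^{(2)}_{\nu_t}(u,v)$. Applying $\sL$ to $\langle\sigma(\x(u)),\sigma(\x(v))\rangle$ gives $\dot\zeta_t=A_2\zeta_t+\rr[q-1-|m_t|^2]$, with $\zeta_0=0$. Hence
\begin{equation}\label{eq:cov}
\zeta_\infty-\zeta_t=(q-1)\chi_t+\int_0^te^{(t-s)A_2}\rr[|m_s|^2]\,ds\,.
\end{equation}
Both terms are nonnegative, so $\|\chi_t\|\lesssim Z_2(t)$. If $\nu_0=\cU$ then $y^{(1)}\equiv0$, and \eqref{eq:y0} and \eqref{eq:ode} give
\begin{equation}\label{eq:unif}
y_t^{(2)}=(e^{tA_2}\rr)\,I_{q-1}\,,\qquad Z_2(t)\asymp\|\chi_t\|\,.
\end{equation}

\subsection{Reduction of the main theorems}

\begin{proposition}\label{prop:key}
For all $t\geq0$:
\begin{enumerate}
\item[(i)] $\dtv(t+1)\lesssim Z_k(t)$ if $\nu_0=\delta_{\x_0}$, and $\dtv(t+1)\lesssim Z_2(t)$ if $\nu_0=\cU$;
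\item[(ii)] if $\nu_0=\delta_{\x_0}$, then $Z_k(t)\lesssim(1+t)\max\{\|m_t\|,\sqrt n\,\beta_t\}$;
\item[(iii)] if $\dtv(t)\leq1-\epsilon$, then $Z_j(t)\lesssim\epsilon^{-j/2}$ for all $j\leq\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
By (i) and Lemma~\ref{lem:ode}, $\dtv(T_\star+1+s)\lesssim e^{-\theta s}$. This gives the upper bound in \eqref{eq:main}. For $t=\tmix^{\x_0}(1-\epsilon)$, part (iii) and Lemma~\ref{lem:ode} give $Z_k(t+s)\lesssim e^{-\theta s}\epsilon^{-k/2}$, which gives the lower bound. The range of $T_\star$ follows from
\[
\sqrt n\,e^{-(2-\theta)t}\lesssim\|m_t\|\leq Z_k(t)\lesssim e^{-\theta t}Y_k(0)\lesssim\sqrt n\,e^{-\theta t}\,.
\]

The same argument with $Z_2$ in place of $Z_k$, together with \eqref{eq:unif}, proves Theorem~\ref{thm:two}(a). Part (c) of that theorem is the case $k=1$ of Theorem~\ref{thm:main}. The lower bound in (b) follows from (iii), since $\|m_t\|+\|\chi_t\|\lesssim Z_2(t)$. Finally, applying (ii) at $t=\max\{T_{\x_0},T\}$, followed by Lemma~\ref{lem:ode} and (i), shows that for any $T\leq K\log(2\rho n)$,
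\begin{equation}\label{eq:crit}
\sqrt n\,\beta_T\lesssim1\quad\Longrightarrow\quad\tmix^{\x_0}(\epsilon)\leq\max\{T_{\x_0},T\}+O(\log(2\rho\log n))\,.
\end{equation}
As $\beta_t\lesssim e^{-2\theta t}$, we may take $T=\frac1{4\theta}\log n$, which gives the upper bound in (b).
\end{proof}

\section{Applications}\label{sec:app}

We will use the bound
\begin{equation}\label{eq:heat}
\|e^{tA_2}\rr[\phi]\|^2\lesssim\sum_u\phi(u)^2\,p_{4t}(u,u)\,.
\end{equation}
To prove it, let $D=\operatorname{diag}(\phi)$ and $M=p_tDp_t^\top$. Viewed as a matrix, $e^{tA_2}\rr[\phi]$ is entrywise at most $PM+MP^\top$, whose Hilbert--Schmidt norm is $\lesssim\|M\|_{\mathrm{HS}}$. Furthermore,
\[
\|M\|_{\mathrm{HS}}^2=\sum_{u,v}\phi(u)\phi(v)\,(p_t^\top p_t)(u,v)^2\leq\sum_u\phi(u)^2\sum_v(p_t^\top p_t)(u,v)^2\,.
\]
By reversibility, $(p_t^\top p_t)(u,v)\leq\rho\,p_{2t}(u,v)$ and $\sum_vp_{2t}(u,v)^2\leq\rho\,p_{4t}(u,u)$, and \eqref{eq:heat} follows.

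\subsection{Transitive graphs and random graphs}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
(a) Here $A_2$ is symmetric and $\rr[\phi]=\rr\bar\phi$, where $\bar\phi(u,v)=\frac12(\phi(u)+\phi(v))$. Using $2\bar\phi(e)\bar\phi(e')\leq\bar\phi(e)^2+\bar\phi(e')^2$ for pairs $e,e'$, we get
\[
\langle\rr\bar\phi,e^{2tA_2}(\rr\bar\phi)\rangle\leq\sum_u\phi(u)^2\sum_{v\neq u}\rr(u,v)\,(e^{2tA_2}\rr)(u,v)=\frac{\|\phi\|^2}n\,\|e^{tA_2}\rr\|^2\,,
\]
since the inner sum does not depend on $u$. Thus $\sqrt n\,\beta_t\lesssim\|\chi_t\|$, and \eqref{eq:crit} applies with $T=\Tp$. The lower bound is Theorem~\ref{thm:two}(b).

(b) By Friedman's theorem~\cite{Fri08}, with high probability the second eigenvalue of $P$ is at most $2\sqrt{d-1}/d+o(1)$. Then $p_{4t}(u,u)\leq\frac1n+e^{-4(\gamma_d-o(1))t}$, so by \eqref{eq:heat} we have $\sqrt n\,\beta_T\lesssim1$ for some $T\sim\frac{\log n}{4\gamma_d}$. In particular $\Tp\leq T+O(1)$. By \eqref{eq:crit} and Theorem~\ref{thm:two}, it remains to bound $\Tp$ from below.

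For fixed $s$, local convergence to the $d$-regular tree shows that $\frac1n\langle\rr,e^{sA_2}\rr\rangle$ converges in probability. The limit is $4(1-\theta)^2/d$ times the probability that two walks on the tree, started at neighbors, are alive and adjacent at time $s$ and have not met. Their distance increases with probability $(d-1)/d$ at each jump. Counting Dyck paths, this probability equals
\[
e^{-2s}\sum_{i\geq0}\frac{\big(2(1-\theta)s\sqrt{d-1}/d\big)^{2i}}{i!\,(i+1)!}=e^{-2\gamma_ds+o(s)}\qquad(s\to\infty)\,.
\]
Given $\delta>0$, fix $s$ large. By the second bound in \eqref{eq:spec}, with high probability, for all $t\geq s$,
\[
\frac{\|e^{tA_2}\rr\|}{\|\rr\|}\geq\Big(\frac{\|e^{sA_2}\rr\|}{\|\rr\|}\Big)^{t/s}\geq e^{-(2\gamma_d+\delta)t}\,.
\]
Since $\|\rr\|^2$ is of order $n$, this gives $\Tp\geq(1-o(1))\frac{\log n}{4\gamma_d}$.

(c) With high probability $\rho\leq\log n$. Also, for each fixed $L$, the Poisson Galton--Watson local limit (conditioned to survive, for the giant component) shows that $G$ contains $c_Ln$ disjoint induced paths, each consisting of $L$ vertices of degree $2$. For one such path, consider the pairs $(u,v)$ in which $u$ precedes $v$. The corresponding principal submatrix of $A_2$ is symmetric, irreducible, and depends only on $L$ and $\theta$. Testing it on the constant vector shows that its top eigenvalue is at least $-2\theta-K/L$. Its Perron vector is positive, so it has positive inner product with $\rr$. Summing over the paths gives
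\[
\|e^{tA_2}\rr\|^2\geq c_L'\,n\,e^{-(4\theta+2K/L)t}\,.
\]
As $L$ is arbitrary, $\Tp\sim\frac1{4\theta}\log n$, and Theorem~\ref{thm:two} completes the proof.
\end{proof}

\subsection{Failure of the maximum formula}

The example exploits the integral in \eqref{eq:cov}. A bias that persists for a while near small traps creates a deficit in their covariances, and this deficit outlives the bias.

We use the biregular graphs of Marcus, Spielman and Srivastava~\cite[Thm.~5.6 and its proof]{MSS15}. For $a,b\geq3$ and every $i\geq0$, there is an $(a,b)$-biregular bipartite graph, obtained from $K_{a,b}$ by $i$ successive $2$-lifts, whose nontrivial eigenvalues are at most $\sqrt{a-1}+\sqrt{b-1}$ in absolute value.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix a large $d$ and let $L\to\infty$. Constants in this proof may depend on $d$. Take disjoint classes $V_j^\pm$ of size $2^{L+j}d$, for $0\leq j\leq L$, and join them as follows.
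\begin{itemize}
\item Join $V_j^\pm$ to $V_{j+1}^\pm$ (same sign) by one of the above graphs, with degrees $2d$ and $d$ respectively.
\item Join $V_L^+$ to $V_L^-$ by one of the above graphs, with both degrees equal to $2d$.
\item Split $V_0^+\cup V_0^-$ into $N=2^{L-8}$ \emph{traps}, each with $256d$ vertices of each sign. On each trap, place a complete graph minus a perfect matching between the two signs.
\end{itemize}
The graph is connected, has bounded degrees, and has $n=\Theta(N^2)$ vertices. A step from a trap leaves it with probability $\delta=d/(257d-1)$. Put $\gamma=\theta+(1-\theta)\delta$ and $\eta=2/\sqrt d$, so that $\theta+\frac1{260}\leq\gamma\leq\frac1{100}$. Identify the colors with $\pm1$ and let $\x_0=\pm1$ on $V_j^\pm$.

\emph{The autocorrelation time.} The functions that are constant on classes and odd under the exchange of signs form a $P$-invariant space containing $\x_0$. On this space $P$ is tridiagonal. Its diagonal entries are nonpositive, and the products of opposite off-diagonal entries are at most $\frac29$. So its eigenvalues there are at most $\frac{2\sqrt2}3<\frac{17}{18}$, and
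\[
T_{\x_0}\leq9\log n+O(1)=18\log N+O(1)\,.
\]

\emph{The pair time.} The functions that are constant on classes span an invariant space of dimension $2(L+1)$. On its orthogonal complement, the edges outside the traps contribute to $P$ an operator of norm at most $2\cdot2\sqrt{2d}/(3d)\leq\eta$. The edges inside the traps contribute an operator with at most $N$ positive eigenvalues, all equal to $1-\delta$. By Weyl's inequality,
\[
\operatorname{tr}p_{4t}\leq2(L+1)e^{-4\theta t}+Ne^{-4(\gamma-\eta)t}+ne^{-4(1-\eta)t}\,.
\]
Hence \eqref{eq:heat} gives $\Tp\leq\frac{\log N}{4(\gamma-\eta)}+O(1)$. This bound exceeds $25\log N$, so it also bounds $T_{\x_0}$.

\emph{The mixing time.} Let $s\leq L/2$, and start a walk of rate $1-\theta$ in a trap. A step inside a trap makes the sign of the walk uniform from then on. Any other change of sign requires more than $L$ steps, which has probability $o(1)$ by time $s$. With probability at least $\delta/2-o(1)$, the walk makes no step inside a trap by time $s$, since it may leave at once and then follow its outward drift without returning. Therefore $|m_s|\geq\frac\delta3e^{-\theta s}$ on the traps.

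Let $F$ be the set of pairs of distinct vertices in a common trap, so that $|F|=O(N)$. The principal submatrix of $A_2$ on $F$ is symmetric, with row sums at least $-2(\gamma+\eta)$. Keeping only $s\in[L/2-1,L/2]$ in \eqref{eq:cov}, we get, for $t\geq L/2$,
\[
\sum_F(\zeta_\infty-\zeta_t)\geq c\,N\,e^{-\theta L-2(\gamma+\eta)(t-L/2)}\,.
\]
By Cauchy--Schwarz and $L\geq\log N$,
\[
Z_2(t)^2\geq c'N\,e^{2(\gamma-\theta)L-4(\gamma+\eta)t}\geq c'N^{131/130}\,e^{-4(\gamma+\eta)t}\,.
\]
Proposition~\ref{prop:key}(iii) now gives $\tmix^{\x_0}(\epsilon)\geq\frac{131}{130}\cdot\frac{\log N}{4(\gamma+\eta)}-O(1)$. Since $\frac{131}{130}>1.007$, it remains to choose $d$ large enough.
\end{proof}

\section{Upper bounds}\label{sec:upper}

This section proves parts (i) and (ii) of Proposition~\ref{prop:key}.

\subsection{Reduction to cumulants of bounded order}

\begin{lemma}\label{lem:trunc}
If $|f|\leq1$ and $t\geq0$, then
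\[
|\nu_{t+1}(\sL f)|\lesssim Y_\ell(t)+\int_0^te^{-5(t-s)}\,Y_\ell(s)\,ds\,.
\]
\end{lemma}

\begin{proof}
For $0\leq s\leq t$, put $f_s=\sH_{t+1-s}f$ and
\[
\Psi(s)=\sum_{j=1}^\ell\big\langle y_s^{(j)},\nu_s(\nabla^jf_s)\big\rangle\,.
\]
By \eqref{eq:flow} and \eqref{eq:y0}, $\Psi(0)=\nu_0(\sL f_0)=\nu_{t+1}(\sL f)$. By Lemma~\ref{lem:smooth}, $|\Psi(t)|\lesssim Y_\ell(t)$. Also $\Psi'(s)=J_s(f_s)$ for the linear functional
\[
J_s(g)=\sum_{j=1}^\ell\Big(\big\langle\dot y_s^{(j)},\nu_s(\nabla^jg)\big\rangle-\big\langle y_s^{(j)},\nu_s([\nabla^j,\sL]g)\big\rangle\Big)\,.
\]
By \eqref{eq:ident} and Lemma~\ref{lem:comm}, $J_s$ vanishes on functions of degree at most $\ell$. So we may replace $f_s$ by
\[
g=f_s-\sum_{j=0}^\ell W_{\nu_s}\big(\nu_s(\nabla^jf_s)\big)\,.
\]
This function has $\nu_s(\nabla^jg)=0$ for $j\leq\ell$, and $\nabla^{\ell+1}g=\nabla^{\ell+1}f_s$. Only the $B_j$ terms survive in $J_s(g)$. By \eqref{eq:B}, \eqref{eq:iter} and Lemma~\ref{lem:smooth},
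\[
|\Psi'(s)|\lesssim Y_\ell(s)\max_{j\leq\ell}\|\nabla^{j+1}g\|_{\nu_s}\lesssim Y_\ell(s)\,\|\nabla^{\ell+1}f_s\|_{\nu_s}\lesssim Y_\ell(s)\,e^{-(\ell+1)\theta(t-s)/4}\,.
\]
Since $\ell\theta\geq20$, integrating over $[0,t]$ proves the lemma.
\end{proof}

\subsection{Reduction to the first \texorpdfstring{$k$}{k} orders}

\begin{lemma}\label{lem:dich}
If $\nu_0=\delta_{\x_0}$, then $Y_\ell(s)\lesssim e^{2(t-s)}\,Y_k(t)$ for all $0\leq s\leq t$.
\end{lemma}

\begin{proof}
We have $2-\theta<(k+1)\theta\leq2$. Choose numbers depending only on $\theta$ with
\[
2-\theta=\Lambda_1<\Lambda_2<\cdots<\Lambda_\ell<(k+1)\theta\,.
\]
We show by induction on $j$ that $Y_j(s)\lesssim e^{\Lambda_j(t-s)}Y_k(t)$ for all $s\in[0,t]$. For $j=1$, this follows from $y_s^{(1)}=e^{-(t-s)A}y_t^{(1)}$ and \eqref{eq:spec}.

For $j\geq2$, let $\Pi$ be the spectral projection of $-A_j$ onto $[0,\Lambda_j]$. Solve \eqref{eq:ode} backward from time $t$ on the range of $\Pi$, and forward from $y_0^{(j)}=0$ on its kernel:
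\[
y_s^{(j)}=e^{-(t-s)A_j}\Pi y_t^{(j)}-\int_s^te^{-(\tau-s)A_j}\Pi R_\tau^{(j)}\,d\tau+\int_0^se^{(s-\tau)A_j}(I-\Pi)R_\tau^{(j)}\,d\tau\,.
\]
If $j>k$ then $j\theta>\Lambda_j$, so $\Pi=0$. Thus, for every $j$, the first term has norm $\lesssim e^{\Lambda_j(t-s)}Y_k(t)$. By \eqref{eq:spec} and the induction hypothesis, both integrands have norm
\[
\lesssim e^{\Lambda_j(\tau-s)+\Lambda_{j-1}(t-\tau)}\,Y_k(t)\,.
\]
The integral of this expression over $\tau\in[0,t]$ is at most $e^{\Lambda_j(t-s)}Y_k(t)/(\Lambda_j-\Lambda_{j-1})$.
\end{proof}

\subsection{Comparison with two walks}

\begin{lemma}\label{lem:pair}
For $2\leq j\leq\ell$ and $t\geq0$,
\[
\|y_t^{(j)}\|\lesssim\one_{\{\nu_0=\cU\}}\,\|e^{tA_2}\rr\|+\int_0^t\big\|e^{(t-s)A_2}\rr[|y_s^{(1)}|]\big\|\,ds\,.
\]
\end{lemma}

\begin{proof}
Let $a$ be a $j$-tensor of norm $1$, and let $f_s=\sH_{t-s}W_{\nu_t}(a)$, which has degree at most $j$. For a pair $e=(u,v)$ of distinct vertices, put $h_s(e)=\|\partial_u\partial_vf_s\|_{\nu_s}$.

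By \eqref{eq:flow} and \eqref{eq:wick}, $\langle y_t^{(j)},a\rangle=\nu_t(\sL f_t)=\nu_0(\sL f_0)$, which we expand using \eqref{eq:y0}. The function $s\mapsto\langle y_s^{(1)},\nu_s(\nabla f_s)\rangle$ vanishes at $s=t$, and its derivative is $-\langle y_s^{(1)},\nu_s(B_1\nabla^2f_s)\rangle$. So the first inequality in \eqref{eq:B} gives
\[
|\langle y_t^{(j)},a\rangle|\lesssim\one_{\{\nu_0=\cU\}}\langle\rr,h_0\rangle+\int_0^t\big\langle\rr[|y_s^{(1)}|],h_s\big\rangle\,ds\,.
\]
It therefore suffices to find $g\geq0$ with $\|g\|\lesssim1$ such that, pointwise on pairs,
\begin{equation}\label{eq:dom}
h_s\lesssim e^{(t-s)A_2^\top}g\qquad(0\leq s\leq t)\,.
\end{equation}

For $0\leq i\leq j-2$, define $g_s^i(e)=\|\nu_s(\nabla^i\partial_u\partial_vf_s)\|$. Let $g=\sum_ig_t^i$, so that $\|g\|\lesssim1$ by \eqref{eq:wick}. Applying \eqref{eq:iter} to the components of $\partial_u\partial_vf_s$ gives
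\begin{equation}\label{eq:pairPI}
\|\nabla^i\partial_u\partial_vf_s\|_{\nu_s}\lesssim\sum_{i'\geq i}g_s^{i'}(e)\,.
\end{equation}
By Lemma~\ref{lem:comm}, the tensor $F_s=\nu_s(\nabla^{i+2}f_s)$ solves
\[
-\dot F_s=A_{i+2}^\top F_s+\nu_s(B_{i+2}\nabla^{i+3}f_s)\,.
\]
By \eqref{eq:B} and \eqref{eq:pairPI}, the restriction of the last term to tuples beginning with $e$ has norm $\lesssim\sum_{i'>i}g_s^{i'}(e)$. Ignoring all meetings except those of the first two walks shows that, entrywise,
\[
0\leq e^{sA_{i+2}}\leq e^{sA_2}\otimes p_s^{\otimes i}\,,
\]
and $\|p_s^{\otimes i}\|\lesssim e^{-i\theta s}$. Duhamel's formula and Minkowski's inequality in the last $i$ coordinates now give, pointwise on pairs,
\[
g_s^i\lesssim e^{-i\theta(t-s)}e^{(t-s)A_2^\top}g+\sum_{i'>i}\int_s^te^{-i\theta(\tau-s)}e^{(\tau-s)A_2^\top}g_\tau^{i'}\,d\tau\,.
\]
By downward induction on $i$, we get $g_s^i\lesssim e^{-i\theta(t-s)}e^{(t-s)A_2^\top}g$; the integrals are bounded because each $i'>i$ supplies an extra factor $e^{-\theta(t-\tau)}$. Together with \eqref{eq:pairPI} for $i=0$, this proves \eqref{eq:dom}.
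\end{proof}

\subsection{Proof of the upper bounds in Proposition~\ref{prop:key}}

Let $\nu_0=\delta_{\x_0}$ and $|f|\leq1$. Lemmas~\ref{lem:trunc} and~\ref{lem:dich} give $|\nu_{t+1}(\sL f)|\lesssim Y_k(t)$. Hence, by Lemma~\ref{lem:ode},
\[
|\nu_{t+1}(f)-\mu(f)|\leq\int_t^\infty|\nu_{s+1}(\sL f)|\,ds\lesssim Z_k(t)\,.
\]
If $\nu_0=\cU$, then Lemma~\ref{lem:pair}, \eqref{eq:spec} and \eqref{eq:unif} give
\[
Y_\ell(s)\lesssim\|e^{sA_2}\rr\|\lesssim e^{4(t-s)}\,Y_2(t)\qquad(s\leq t)\,,
\]
and the same argument applies with $2$ in place of $k$. This proves (i).

For (ii), let $0\leq s\leq t$ and $\lambda=s/t$. Since $\|y_s^{(1)}\|\lesssim\|m_s\|$ and $\|m_0\|\lesssim\sqrt n$, two applications of the second bound in \eqref{eq:spec} give
\[
\big\|e^{(t-s)A_2}\rr[|y_s^{(1)}|]\big\|\lesssim\beta_t^{1-\lambda}\,\|m_s\|\lesssim(\sqrt n\,\beta_t)^{1-\lambda}\,\|m_t\|^\lambda\leq\max\{\|m_t\|,\sqrt n\,\beta_t\}\,.
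\]
Inserting this into Lemma~\ref{lem:pair} and using $Z_k\asymp Y_k$ proves (ii).\qed

\section{Lower bounds}\label{sec:lower}

We prove Proposition~\ref{prop:key}(iii). Suppose that $\dtv(t)\leq1-\epsilon$, so that the measure $\nu_t\wedge\mu$ has mass at least $\epsilon$. For any function $g$, the triangle inequality in $L^2(\nu_t\wedge\mu)$ gives
\begin{equation}\label{eq:test}
\sqrt\epsilon\,|\nu_t(g)-\mu(g)|\leq\sqrt{\Var_{\nu_t}(g)}+\sqrt{\Var_\mu(g)}\,.
\end{equation}
Define $b$ by $b(\partial)=e^{z_t(\partial)}$. Then $b^{(0)}=1$, and by \eqref{eq:cum} we have $\nu_t(f)=\mu(b(\partial)f)$ for all $f$.

Take $g=W_\mu(a)$, where $a$ is a $j$-tensor of norm $1$ and $1\leq j\leq\ell$. By \eqref{eq:wick},
\[
\mu(g)=0\,,\qquad\Var_\mu(g)\lesssim1\,,\qquad\nu_t(\partial_Sg)=\sum_{S'}b(S')\,a(S\cup S')\,,
\]
where $S'$ runs over the indices of size $j-|S|$ that share no vertex with $S$. In particular, $\nu_t(g)=\langle b^{(j)},a\rangle$, and $\|\nu_t(\nabla^ig)\|\lesssim\|b^{(j-i)}\|$ by Cauchy--Schwarz. Proposition~\ref{prop:PI} then gives
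\[
\sqrt{\Var_{\nu_t}(g)}\lesssim\|\nabla g\|_{\nu_t}\lesssim\sum_{i=0}^{j-1}\|b^{(i)}\|\,.
\]
Substituting into \eqref{eq:test} and maximizing over $a$, we obtain
\[
\|b^{(j)}\|\lesssim\epsilon^{-1/2}\sum_{i=0}^{j-1}\|b^{(i)}\|\,.
\]
By induction, $\|b^{(j)}\|\lesssim\epsilon^{-j/2}$.

Finally, $z_t(\partial)=\log b(\partial)$. So $z_t^{(j)}(\partial)$ is a linear combination, with coefficients depending only on $j$, of products $b^{(i_1)}(\partial)\cdots b^{(i_h)}(\partial)$ with $i_1+\cdots+i_h=j$ and all $i_l\geq1$. The coefficient tensor of such a product has norm $\lesssim\prod_l\|b^{(i_l)}\|$. Hence $\|z_t^{(j)}\|\lesssim\epsilon^{-j/2}$, as required.\qed

\section{Concluding remarks and open problems}\label{sec:open}

Sections~\ref{sec:prop}, \ref{sec:upper} and~\ref{sec:lower} use only the reversibility of $P$. Theorems~\ref{thm:main} and~\ref{thm:two} therefore hold for every reversible voting kernel, with $\rho$ the ratio of the largest to the smallest stationary mass.

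The dependence on $\rho$ in \eqref{eq:main} has the right order. Take the star, with $q=2$, $\theta=\frac12$ and a monochromatic initial state. Cox, Peres and Steif~\cite[Thm.~2(ii)]{CPS16} showed that $\tmix^{\x_0}(\frac14)=O(1)$. On the other hand, the $j=1$ term of $\cD_t$ already forces $T_\star\geq\log(n/2)$, and $\rho=n-1$. This example does not rule out a bounded window around some other time. For $\mathcal G(n,d/n)$ our bound on the window is only $O(\log\log n)$.

\begin{question}
Is the window $O(1)$ from every initial state on $\mathcal G(n,d/n)$? Is it $O(1)$ on all graphs?
\end{question}

Theorem~\ref{thm:counter} shows that the initial state can determine the mixing time through its effect on the covariances. We do not know whether cumulants of order three or more are ever needed.

\begin{question}
Does Theorem~\ref{thm:main} remain true with $k=2$, or with some other $k$ that does not depend on $\theta$?
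\end{question}

\end{document}
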